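\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}
\title{Cosmic acceleration and the fate of the universe in second order gauge gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the future of every spatially flat dust universe in the theory that adds a term $\beta(\nabla R)^2$ to the Einstein-Hilbert Lagrangian, for the sign $\beta<0$ proposed to explain the cosmic acceleration. There are exactly three possibilities: a Big Rip with the universal equation of state $w=-(11+\sqrt{46})/15$, a Big Crunch and, for initial data in a set of measure zero, an asymptotic Einstein-de Sitter expansion. No solution is regular for all times, past and future. The acceleration previously found in perturbation theory comes from an integration constant that acts as a cosmological constant. We prove that the exact equations, without this constant, have an open set of solutions in which an arbitrarily long matter era is followed by a single transition to acceleration.
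\end{abstract}
\maketitle

\section{Introduction}

The cause of the accelerated expansion of the universe \cite{SN} is still unknown. Besides the cosmological constant, the candidates include new matter fields \cite{DE} and changes in the gravitational action, of which the $f(R)$ theories are the most studied \cite{fR}.

Derivatives of the curvature offer a further possibility. They appear when gravity is treated as a second order gauge theory of the Lorentz group \cite{EPJC}. On this basis Cuzinatto, de Melo, Medeiros and Pompeia \cite{CMMP} proposed to explain the acceleration with the action
\begin{equation}
S=\frac{1}{2\chi}\int d^4x\sqrt{-g}\left(R+\frac{\beta}{2}\nabla_\mu R\nabla^\mu R\right)+S_M~,\qquad \beta<0~,\label{action}
\end{equation}
written here in signature $(-,+,+,+)$, with $\chi=8\pi G$. Working to first order in $\beta$, they obtained a flat dust universe that passes from deceleration to acceleration. The same term had been applied to inflation by Gottl\"ober \emph{et al.} \cite{GSS}, who showed that it is conformally equivalent to two scalar fields. For $\beta<0$ neither field is a ghost, but one is tachyonic.

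Later work has been numerical or local. In Ref. \cite{Fit} the Friedmann equation was integrated numerically and fitted to supernova and cluster data. The fitted solutions either run into a Big Rip or stop expanding, and the best fits have no matter era. Skugoreva \emph{et al.} \cite{STT} found the power laws that solve the equations when the higher order term dominates. Carloni \emph{et al.} \cite{CRL} showed by linearization that one of the corresponding fixed points is an attractor. More recently, Aguilar \emph{et al.} \cite{AAMP} found expanding, recollapsing and bouncing numerical solutions in a larger family of actions. These methods do not tell whether other futures exist, which solutions reach the attractor, or whether it can be reached from a matter era.

Here we answer these three questions for flat dust universes, with no approximation and for all initial data. Every solution ends in a Big Rip, ends in a Big Crunch, or approaches the Einstein-de Sitter law. The last case is exceptional, and it lies on the boundary between the other two. Every Big Rip follows the phantom power law of Refs. \cite{STT,CRL}. We also find that the approximate solution of Ref. \cite{CMMP} violates the Friedmann equation by a constant, and we replace it by exact solutions that do make the transition.

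In section \ref{Fried} the field equations are reduced to a polynomial system in five variables. Its solutions are classified in section \ref{Sol}. Section \ref{Trans} deals with the passage from the matter era to acceleration. Section \ref{Obs} gives a criterion for the Big Rip in terms of measurable quantities, and section \ref{Concl} discusses the results and their limits.

\section{Friedmann Equations\label{Fried}}

With $\Phi\equiv1-\beta\square R$, the field equations of (\ref{action}) read
\[
\Phi R_{\mu\nu}-\frac12g_{\mu\nu}R+\frac{\beta}{2}\left(\nabla_\mu R\nabla_\nu R-\frac12g_{\mu\nu}\nabla_\lambda R\nabla^\lambda R\right)-\nabla_\mu\nabla_\nu\Phi+g_{\mu\nu}\square\Phi=\chi T_{\mu\nu}~,
\]
so that $G/\Phi$ is an effective Newton constant. We take $ds^2=-dt^2+a^2(t)d\mathbf{x}^2$ and dust of density $\rho>0$. Then $H=\dot a/a$, $R=6(\dot H+2H^2)$, and the time-time equation is
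\begin{equation}
3H^2+\beta F=\chi\rho~,\qquad F=3H\dot Y-3(\dot H+H^2)Y+\frac14\dot R^2~,\qquad Y=\ddot R+3H\dot R~.\label{F}
\end{equation}
When $F$ is expanded in derivatives of $H$, this is the first modified Friedmann equation of Refs. \cite{CMMP,Fit}. Our $\beta$ is therefore the one that appears in their field equations.

We choose units in which $\beta=-1$ and $\chi=1$, and put $u=1-\Phi$. The definitions of $R$ and $u$, the trace equation and Eq. (\ref{F}) become
\begin{align}
&\dot H=\tfrac16R-2H^2~,\label{H}\\
&\ddot R+3H\dot R=u~,\label{R}\\
&3(\ddot u+3H\dot u)=(1+u)R+\tfrac12\dot R^2-\rho~,\label{U}\\
&\rho=3(1-u)H^2-3H\dot u+\tfrac12uR-\tfrac14\dot R^2~.\label{C}
\end{align}
With $\rho$ given by (\ref{C}), Eqs. (\ref{H})--(\ref{U}) form a polynomial system for
\[
X=(H,R,\dot R,u,\dot u)\in\mathbb{R}^5~.
\]
It is regular at $H=0$ and at $\Phi=0$. Differentiation of (\ref{C}) gives $\dot\rho=-3H\rho$, so the physical region $\rho>0$ is open and invariant. The system is also invariant under time reversal, which changes the signs of $H$, $\dot R$ and $\dot u$.

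We denote by $t_f\le\infty$ the end of the maximal interval of existence of a solution. ``At late times'' means on some interval $(t_1,t_f)$. The letters $c$ and $C$ stand for positive constants.

\section{Solutions of the higher order Friedmann equations\label{Sol}}

\subsection{Dust Matter}

\subsubsection{Two monotone functions}

Equations (\ref{H})--(\ref{C}) imply
\begin{gather*}
\frac{d}{dt}(a^3R\dot R)=a^3(\dot R^2+uR)~,\qquad\frac{d}{dt}(a^3H)=a^3\left(\tfrac16R+H^2\right)~,\\
\frac{d}{dt}(a^3uH)=a^3\left(H^2+\tfrac13uR-\tfrac1{12}\dot R^2-\tfrac13\rho\right)~.
\end{gather*}
Combining these with (\ref{U}), we find a function that increases along every solution:
\begin{equation}
M\equiv a^3\left[R\dot R-5\dot u+(10+2u)H\right]~,\qquad\dot M=a^3(12H^2+\rho)~.\label{M}
\end{equation}
It extends the Noether charge of the scaling symmetry of the term $(\nabla R)^2$. Scaling symmetries are a familiar source of monotone functions in cosmology \cite{WE}.

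The second function is the Hubble rate in the Einstein frame of Ref. \cite{GSS}, which is defined where $\Phi>0$:
\[
\tilde H=\frac{2\Phi H+\dot\Phi}{2\Phi^{3/2}}~.
\]
From (\ref{H}), (\ref{U}) and (\ref{C}) one has $\ddot\Phi-H\dot\Phi+2\Phi\dot H=-\rho-\dot R^2/2$. This relation and (\ref{C}) give
\begin{align}
\frac{d\tilde H}{dt}&=-\frac{3\dot u^2}{4\Phi^{5/2}}-\frac{\dot R^2+2\rho}{4\Phi^{3/2}}~,\label{E1}\\
3\Phi^2\tilde H^2&=\rho+\frac{3\dot u^2}{4\Phi}+\frac14\dot R^2-\frac12uR~.\label{E2}
\end{align}

\subsubsection{A scaling estimate}

Let $L=\max(|H|,|R|^{1/2},|\dot R|^{1/3},|u|^{1/4},|\dot u|^{1/5})$, and suppose that $L_1=L(t_1)\ge L_0>0$. Measure time in units of $1/L_1$ and divide the five components of $X$ by $L_1,L_1^2,\dots,L_1^5$. The equations keep their form, except that $1\pm u$ becomes $L_1^{-4}\pm u$.

The new data lie on the compact set $L=1$, and the parameter $L_1^{-4}$ lies in $[0,L_0^{-4}]$. All such solutions exist on a common interval $[0,\tau_0]$. On none of them does $H$ vanish identically, since (\ref{H}) and (\ref{R}) would then give $X=0$. By compactness, the integral of $|H|$ has a positive lower bound $c_0$. In the original variables,
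\begin{equation}
t_1+\frac{\tau_0}{L_1}<t_f~,\qquad\int_{t_1}^{t_1+\tau_0/L_1}|H|\,dt\ge c_0~,\label{scale}
\end{equation}
where $\tau_0$ and $c_0$ depend only on $L_0$.

\subsection{Bounces and Recollapse\label{Bounce}}

\subsubsection{A condition for permanent expansion}

Write $\dot R_-=\min(\dot R,0)$, and assume that at some instant $t_1$
\begin{equation}
H\ge0~,\qquad u>0~,\qquad\dot u\ge0~,\qquad(1+u)\left(R-\frac{\dot R_-^2}{2u}\right)>\rho~.\label{trap}
\end{equation}
Both $R$ and the right-hand side of (\ref{U}) are positive at $t_1$. Hence $H>0$ and $\dot u>0$ on an interval $(t_1,t_2)$, which we take to be maximal. On it $\rho$ decreases and $u\ge u_1\equiv u(t_1)$. Whenever $\dot R<0$, Eq. (\ref{R}) gives $\ddot R\ge u_1$, so $R-\dot R_-^2/(2u_1)$ never decreases.

It follows that $R$ and the right-hand side of (\ref{U}) stay positive. Then $a^2H$ and $a^3\dot u$ increase, and neither can vanish at $t_2$. We conclude that \emph{(\ref{trap}) implies $H>0$ and $\dot u>0$ at all later times.}

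\subsubsection{Zeros of the Hubble function}

Where $H=0$, Eq. (\ref{C}) gives $uR=2\rho+\dot R^2/2>0$. Thus $\dot H=R/6\ne0$, and the zeros of $H$ alternate between bounces ($R>0$) and turnarounds ($R<0$). At a bounce $u>0$ and
\[
(1+u)\left(R-\frac{\dot R^2}{2u}\right)=\frac{2(1+u)}{u}\,\rho>\rho~.
\]
If $\dot u\ge0$ there, (\ref{trap}) holds and the bounce is the last zero of $H$. If $\dot u\le0$, time reversal shows that it is the first zero. Among four consecutive zeros there would be a bounce that is neither first nor last. Therefore \emph{$H$ vanishes at most three times}, and it has a fixed sign at late times.

\subsubsection{The Big Crunch}

Suppose that $H<0$ at late times. Then $\rho$ increases, and (\ref{C}) shows first that $L\ge L_0$ for some $L_0>0$, and then that $\rho\le CL^6$. Since $\rho\propto a^{-3}$, we have $1/L\le Ca^{1/2}$.

Define $t_{n+1}=t_n+\tau_0/L(t_n)$. By (\ref{scale}), $a(t_{n+1})\le e^{-c_0}a(t_n)$, so the steps $t_{n+1}-t_n$ are bounded by a convergent geometric series. Hence $t_f<\infty$ and $a\to0$: \emph{every solution that contracts at late times ends in a Big Crunch.}

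A sufficient condition for this outcome is that, at some instant,
\begin{equation}
H<0~,\qquad R<0~,\qquad\dot R<0~,\qquad M>0~.\label{crunch}
\end{equation}
Indeed, $R$ and $H$ decrease as long as $\dot R<0$. At a first zero of $\dot R$ we would have $u=\ddot R\ge0$, and hence $H\dot u<H^2$ by (\ref{C}). Then $HM=a^3[(10+2u)H^2-5H\dot u]>0$. This means $M<0$, which contradicts (\ref{M}).

\subsection{Expanding Solutions}

Suppose now that $H>0$ at late times. If $t_f<\infty$, then $L\to\infty$, and repeated use of (\ref{scale}) gives $a\to\infty$. On a finite time interval, an upper bound for $u$ gives one for $R$ by (\ref{R}), and an upper bound for $R$ gives one for $H$ and $a$ by (\ref{H}). Consequently
\begin{equation}
u\text{ or }R\text{ bounded above}\quad\Longrightarrow\quad t_f=\infty~.\label{cont}
\end{equation}
We shall also use the following fact. If $t_f=\infty$ and $H\le H_{\max}$, then
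\begin{equation}
\pm u\ge c\text{ at late times}\quad\Longrightarrow\quad R\to\pm\infty~,\label{drift}
\end{equation}
because $\pm\ddot R\ge c/2$ whenever $\pm\dot R\le c/(6H_{\max})$.

\subsubsection{The Big Rip}

We first consider the solutions for which, at late times,
\begin{equation}
u\ge0~,\qquad\dot R>0~,\qquad R\to\infty~.\label{run}
\end{equation}
Here $a\to\infty$ even if $t_f=\infty$, because $d^2(a^2)/dt^2=a^2R/3>0$. We use $N=\ln a$ as the time variable, denote $d/dN$ by a prime, and put $h=\dot H/H^2=R/(6H^2)-2$.

Equation (\ref{H}) reads $(a^4H^2)'=a^4R/3$. Since $R$ increases without bound, integration gives
\[
H\to\infty~,\qquad12H^2\le R+o(1)~,\qquad\liminf h\ge0~.
\]
By (\ref{U}), the time derivative of $3a^3(\dot u-H)$ is then at least $a^3[R/4-\rho-o(1)]$, which is positive at late times. Hence $u'\ge1-o(1)$ and $u\to\infty$.

At late times $0<\dot M\le13a^3H^2$, whereas $d(a^3H)/dt=a^3H^2(3+h)\ge2a^3H^2$. Thus $M=O(a^3H)$, that is,
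\begin{equation}
5\dot u=2uH+R\dot R+O(H)~.\label{r1}
\end{equation}
Define
\[
Z=5\dot R+12HR~,\qquad k=h+\frac35~,\qquad p=\frac{u}{HZ}~.
\]
At late times $Z\ge12HR\ge cH^3$, $k\ge1/2$ and $p>0$. Eliminating $\dot u$ between (\ref{r1}) and (\ref{C}), we get
\begin{equation}
60kH^2u=Z\dot R+O(H^2)~.\label{r2}
\end{equation}
In particular $\dot R/H^3=60kp+O(H^{-4})$, which can be inserted in the identity $k'=\dot R/(6H^3)-2h(h+2)$. For $p$, Eqs. (\ref{r1}), (\ref{r2}) and (\ref{R}) give
\[
\frac{u'}{u}=\frac25+\frac{12kHR}{Z}+O(1/u)~,\qquad\frac{Z'}{Z}=5p+\frac{12hHR-3\dot R}{Z}~.
\]
In $p'/p=u'/u-h-Z'/Z$ the terms with denominator $Z$ add up to $3/5$. The problem has thus been reduced to two equations:
\begin{equation}
\frac{k'}{k}=10p-\gamma(k)+o(1)~,\qquad\frac{p'}{p}=\frac85-k-5p+o(1)~,\qquad\gamma(k)=2k+\frac85-\frac{42}{25k}~.\label{LV}
\end{equation}

The second equation shows that $p$ is bounded, and the first then shows that $k$ is bounded. Without the error terms, (\ref{LV}) is a predator-prey system whose only positive equilibrium is
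\[
k_*=\frac{2+\sqrt{46}}{10}~,\qquad p_*=\frac{14-\sqrt{46}}{50}~.
\]
We use Volterra's function \cite{HS}, $V=k-k_*\ln k+10(p-p_*\ln p)$. The cross terms cancel in its derivative and, since $d\gamma/dk\ge2$,
\[
V'\le-2(k-k_*)^2-50(p-p_*)^2+o(1)~.
\]
The sublevel sets of $V$ are compact and shrink to $(k_*,p_*)$. Outside any one of them with nonempty interior, $V'\le-c$ for large $N$. The solution therefore enters each such set and stays in it, so $k\to k_*$. Hence
\begin{equation}
-\frac{d}{dt}\frac1H=h\to h_*=\frac{\sqrt{46}-4}{10}>0~.\label{hstar}
\end{equation}
It follows that $t_f<\infty$ and $(t_f-t)H\to1/h_*$. \emph{Every solution obeying (\ref{run}) ends in this Big Rip.}

\subsubsection{The remaining solutions}

Take now an expanding solution that does not obey (\ref{run}). We prove in four steps that $X\to0$.

\emph{(a) $\Phi>0$ at late times.} Suppose that $u\ge1$ at late times. By (\ref{cont}) and (\ref{drift}), $R$ cannot be bounded above. Since $a^3\dot R$ increases, (\ref{run}) would follow. So $u<1$ at arbitrarily late instants. If $u$ then returned to $1$, it would do so with $\dot u\ge0$, and (\ref{C}) would give $R-\dot R^2/2\ge2\rho$. Condition (\ref{trap}) would hold and $u$ would stay above $1$, which we have just excluded. Thus $u<1$ at late times, and $t_f=\infty$.

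\emph{(b) $\tilde H$ stays positive.} By (\ref{E1}), $\tilde H$ is strictly decreasing. Put $y=\Phi^{-1/2}$, so that $\tilde H=yH-\dot y$ and $d\tilde H/dt\le-3\dot y^2/y$. If $\tilde H$ became negative, we would have $\dot y>|\tilde H|$ and $d\ln|\tilde H|/dt\ge3\dot y/y$. Then $\dot y>|\tilde H|\ge cy^3$, and $y$ would diverge in a finite time, against (a). So $\tilde H$ is positive and converges.

\emph{(c) It suffices to find $t_n\to\infty$ with $u(t_n)\to0$ and $R(t_n)$ bounded.} Along such a sequence (\ref{E2}) bounds $\dot u$ and $\dot R$, and the definition of $\tilde H$ bounds $H$. Hence the solution has a limit point with $\Phi>0$.

We now apply LaSalle's argument \cite{LaSalle}. On the orbit through any limit point with $\Phi>0$, the function $\tilde H$ is locally constant and $\rho\ge0$. By (\ref{E1}), $\dot u=\dot R=\rho=0$ there. Equations (\ref{R}), (\ref{U}) and (\ref{C}) give in turn $u=0$, $R=0$ and $H=0$. So the origin is the only limit point with $\Phi>0$. If $X$ did not converge to it, $X$ would cross a small sphere about the origin at arbitrarily late times and would have a second such limit point.

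\emph{(d) The sequence exists.} Assume first that $u\neq0$ at late times. Then $a^3\dot R$ is strictly monotone, so $\dot R$ has a fixed sign at late times and $R$ has a limit $R_\infty$. We have $R_\infty\ge0$, for otherwise (\ref{H}) would make $H$ negative. The value $R_\infty=\infty$ is impossible. For $u>0$ it is the case (\ref{run}). For $u<0$ we would have $0<\dot R\le Ca^{-3}$ with $a$ growing at least exponentially, so $R$ would be bounded. Hence $R$ and $H$ are bounded, and (\ref{drift}) provides a sequence with $u(t_n)\to0$.

Assume next that $u(t_n)=0$ for some $t_n\to\infty$. At these instants $\dot R$, $\dot u$ and $H$ are bounded, by (\ref{E2}) and the definition of $\tilde H$. Suppose that $\epsilon_n=1/|R(t_n)|\to0$ along a subsequence. Introduce $\tau=(t-t_n)/\epsilon_n$, $\hat R=\epsilon_nR$ and $\hat u=u/\epsilon_n$, and leave the variables $H$, $\dot R$, $\dot u$ unchanged. The equations are polynomial in the new variables and in $\epsilon_n$. At $\epsilon_n=0$ they are
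\[
\frac{dH}{d\tau}=\frac{\hat R}{6}~,\qquad\frac{d\hat R}{d\tau}=\frac{d\dot R}{d\tau}=0~,\qquad\frac{d\hat u}{d\tau}=\dot u~,\qquad\frac{d\dot u}{d\tau}=\frac{\hat R}{3}~.
\]
A subsequence converges on bounded $\tau$ intervals to a solution of this system with $\hat R=\pm1$. If $\hat R=-1$, then $H$ becomes negative, which is excluded. If $\hat R=1$, there is a $\tau$ at which $\dot u>0$ and $\hat u>\dot R^2$. For large $n$ this gives $R-\dot R^2/(2u)\ge1/(3\epsilon_n)>\rho$. Then (\ref{trap}) holds and $u$ has no later zero, again a contradiction. So $R(t_n)$ is bounded, and the proof that $X\to0$ is complete.

\subsubsection{The Einstein-de Sitter regime}

Near the origin we use the linear coordinates
\[
z_\pm=\dot\xi\pm\mu\xi~,\qquad z_0=\left(H-\tfrac12\dot u,\ \dot\zeta,\ \mu\zeta\right)~,
\]
where $\xi=R+\sqrt3u$, $\zeta=R-\sqrt3u$ and $\mu=3^{-1/4}$. We set $|X|^2=z_+^2+z_-^2+|z_0|^2$. The linearized equations give $\dot z_\pm=\pm\mu z_\pm$ and conserve $|z_0|$.

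We need the usual cone estimate of stable manifold theory \cite{Hartman}. Let $\delta\ne0$ be the difference of two orbits in the ball $|X|\le r$. Call $\delta_+$ its $z_+$ component and $\delta_\perp$ the rest. Then
\[
\frac{d|\delta_+|}{dt}\ge\mu|\delta_+|-Cr|\delta|~,\qquad\frac{d|\delta_\perp|}{dt}\le Cr|\delta|~.
\]
Hence, for any $\kappa>0$ and all sufficiently small $r$, while both orbits stay in the ball,
\begin{equation}
|\delta_\perp|\le\kappa|\delta_+|\quad\text{is preserved and implies}\quad\frac{d|\delta_+|}{dt}\ge\frac{\mu}{2}|\delta_+|~.\label{cone}
\end{equation}

Let $X\to0$. Comparing $X$ with the zero orbit and taking $\kappa$ large, we get $z_+=o(|X|)$. For $z_-$ we argue as in the lemma of Merle and Zaag \cite{MZ}. Fix $\epsilon>0$. At late times, in the region $|z_-|\ge\epsilon|z_0|$, we have $|X|\le C|z_-|$. There $d|z_-|/dt\le-\mu|z_-|/2$, and $|z_-|-\epsilon|z_0|$ strictly decreases. A solution that leaves this region cannot return. If it never left, $X$ would decay exponentially and $a$ would be bounded. This is impossible, since $\rho\propto a^{-3}$ and $\rho\to0$ by (\ref{C}). So $z_-=o(|X|)$ as well.

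In these coordinates (\ref{E2}) reads
\[
3\tilde H^2=\rho+\tfrac18\left(z_+z_-+\dot\zeta^2+\mu^2\zeta^2\right)+O(|X|^3)~.
\]
Together with $\tilde H=H-\dot u/2+O(|X|^2)$, this shows that $|X|\le C\tilde H$. Put $K=\tilde H+(R\dot R+3u\dot u)/8$. From (\ref{R}), (\ref{U}), (\ref{E1}) and (\ref{E2}),
\[
\dot K=-\tfrac12\rho-\tfrac38\dot u^2-\tfrac18\dot R^2+\tfrac14uR+O(|X|^3)=-\tfrac32K^2+O(K^3)~.
\]
Thus $1/K=3t/2+O(\ln t)$, and
\[
\frac{d}{dt}\ln\left(a\sqrt\Phi\right)=\sqrt\Phi\,\tilde H=\frac{2}{3t}+O\left(\frac{\ln t}{t^2}\right)~.
\]
Since $\Phi=1+O(1/t)$, we obtain $a=a_1t^{2/3}[1+O(t^{-1}\ln t)]$ with a constant $a_1>0$.

\subsection{The Three Futures\label{Three}}

It remains to compare the sets of initial data that lead to each outcome. A solution that satisfies (\ref{trap}) keeps expanding and cannot tend to the origin, so it ends in the Big Rip. Conversely, near the Big Rip all the inequalities in (\ref{trap}) hold strictly. The data leading to the Big Rip therefore form an open set.

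The unstable direction at the origin is
\[
e_+=\left(\frac{1}{6\mu},\,1,\,\mu,\,\mu^2,\,\mu^3\right)
\]
in the variables $(H,R,\dot R,u,\dot u)$. Consider the compact set of points whose future orbits stay in a small closed ball about the origin. By (\ref{cone}), it meets each line parallel to $e_+$ at most once, so it has measure zero. The Einstein-de Sitter data lie in countably many preimages of this set under the flow. They too have measure zero.

Finally, let $X$ be any solution that tends to the origin. All the components of $e_+$ are positive. We can thus fix $\kappa$ so small that every vector with $|\delta_\perp|\le\kappa\delta_+$ has five components not smaller than $2c|\delta|$. Take $r$ small. Then take $t_2$ so late that $|X|/r$ is as small as needed for $t\ge t_2$, and that $M(t_2)>0$. The latter is possible because $\dot M\ge\rho a^3$, a positive constant. Define two solutions by
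\begin{equation}
X^\pm(t_2)=X(t_2)\pm\epsilon e_+~.\label{pm}
\end{equation}
For small $\epsilon>0$ both have $\rho>0$ and $M(t_2)>0$. By (\ref{cone}), each reaches the sphere of radius $r$ at some time $t_3$. At that time all the components of $\pm X^\pm$ exceed $cr$, while $\rho=O(r^2)$. So $X^+$ satisfies (\ref{trap}) strictly, and $X^-$ satisfies the open conditions (\ref{crunch}). Since $\epsilon$ is arbitrarily small, $X$ is a limit of solutions of both kinds.

A solution defined for all real $t$ would be of Einstein-de Sitter type in both directions of time, and would have a bounce. But by section \ref{Bounce} a bounce implies (\ref{trap}) in at least one direction, so no such solution exists. We collect the results.

\begin{theorem}\label{T1}
Let $\beta<0$. Every flat Friedmann solution of (\ref{action}) with dust of positive density has exactly one of the following futures.
\begin{enumerate}
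\item Big Rip: $t_f<\infty$, $a\to\infty$, $\Phi\to-\infty$, and
\[
(t_f-t)H\to\frac{4+\sqrt{46}}{3}~,\qquad w\equiv-1-\frac{2\dot H}{3H^2}\to-\frac{11+\sqrt{46}}{15}\approx-1.185~.
\]
\item Big Crunch: $t_f<\infty$ and $a\to0$.
\item Einstein-de Sitter expansion: $t_f=\infty$, $\Phi\to1$ and $a=a_1t^{2/3}[1+O(t^{-1}\ln t)]$.
\end{enumerate}
The initial data of the first kind form an open set. Those of the third kind have measure zero, and lie on the boundary both of the first set and of the interior of the second. The Hubble function vanishes at most three times in the whole history, and no solution exists for all real $t$.
\end{theorem}

In the next section we construct a solution of the third kind. By the theorem, all three futures then occur.

\section{Transition to the Accelerated Regime\label{Trans}}

\subsection{Perturbation Theory}

Reference \cite{CMMP} expands the continuity equation and an equation for $\dot H$ in powers of $\beta$. The latter is the time derivative of (\ref{F}) divided by $6H$. This pair implies only that
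\[
\Lambda\equiv3H^2+\beta F-\chi\rho
\]
is constant, whereas the field equations require $\Lambda=0$. (We restore units in this paragraph and the next.)

The first order solution given there contains a term $\beta At$ in $H$ and a term $-2\beta A$ in $\chi\rho$. Here $A=-(35408/729)(t^*)^{-6}$, and $t^*$ is the time at which the perturbation is switched on. These are the growing terms that drive the acceleration. On the background $H=2/(3t)$ they contribute $\Lambda=4\beta A+2\beta A=6\beta A$. With the values $\beta=-26\;Gyr^4$, $t^*=9.3\;Gyr$ and $H_0=0.074\;Gyr^{-1}$ of that paper,
\[
\frac{\Lambda}{3H_0^2}\approx0.7~.
\]
That solution thus contains a cosmological constant of the standard size. The numerical work of Ref. \cite{Fit} imposes (\ref{F}) and is not affected.

To keep $\Lambda=0$, we insert (\ref{C}) in (\ref{U}):
\begin{equation}
2\dot H+3H^2=\ddot u+2H\dot u-uH^2-\tfrac16uR-\tfrac14\dot R^2~.\label{press}
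\end{equation}
The right-hand side is homogeneous of weight six, if the $i$-th derivative of $H$ is given weight $i+1$. Substitute $H=2/(3t)+\sum_{n\ge1}b_nt^{-4n-1}$. At order $t^{-4n-2}$, Eq. (\ref{press}) expresses $(2-8n)b_n$ in terms of the earlier coefficients, so all of them are determined. For $H=2/(3t)$ the right-hand side equals $320/(9t^6)$. Hence, with $\beta$ restored,
\begin{equation}
H=\frac{2}{3t}+\frac{160}{27}\frac{\beta}{t^5}+\dots\label{series}
\end{equation}
(The coefficient of $t^{-5}$ also differs from the one in Ref. \cite{CMMP}.) The only homogeneous solution at each order is $t^{-2}$, which shifts the origin of time. No order of this expansion accelerates at late times.

\subsection{Exact Solutions}

\subsubsection{The matter era}

We turn the formal series (\ref{series}) into a solution by a standard contraction argument; Ref. \cite{Kuz} gives a general theorem of this type. Let $X_n$ be built from the series truncated after $b_n$, and put $m=4n+4$. The difference $\delta=X-X_n$ must obey $\dot\delta=J\delta+Q(t,\delta)$, where $J$ is the linearization at the origin and $Q(t,0)=O(t^{-m-2})$. For $|\delta|\le1/t$ and $t\ge t_1(n)$, the function $Q$ has Lipschitz constant $C/t$. This $C$ does not depend on $n$, because all the $X_n$ have the same leading term.

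Write the equation in integral form, integrating the $z_+$ and $z_0$ components from infinity and the $z_-$ component from $t_1$. A source bounded by $t^{-m-1}$ contributes at most $t^{-m}/m$ to each of the three. For $z_-$ this holds when $t_1\ge2(m+1)/\mu$, since $e^{\mu t/2}t^{-m-1}$ is then increasing.

In the norm $\sup_{t\ge t_1}t^m|\delta|$ the integral operator therefore has Lipschitz constant at most $3C/m$, and the image of zero has norm $O(1/t_1)$. Taking first $n$ and then $t_1$ large, we obtain a contraction of the unit ball. Its fixed point gives an exact solution $X_E$ with
\begin{gather*}
H=\frac{2}{3t}+O(t^{-5})~,\qquad R=\frac{4}{3t^2}+O(t^{-6})~,\qquad\dot R=-\frac{8}{3t^3}+O(t^{-7})~,\\
u=O(t^{-4})~,\qquad\dot u=O(t^{-5})~.
\end{gather*}
Along it the deceleration parameter $q=1-R/(6H^2)$ tends to $1/2$, and $\Omega_m=\rho/(3H^2)$ tends to $1$. In particular $\rho>0$.

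\subsubsection{The transition}

The expansion accelerates when $D\equiv R-6H^2=-6qH^2$ is positive. We have $\dot D=\dot R-2HR+24H^3$, so on $X_E$
\[
D\sim-\frac{4}{3t^2}~,\qquad\dot D\sim\frac{8}{3t^3}~.
\]
Fix a tolerance $\eta>0$ and a number $\mathcal N$ of e-folds. Increase $t_1$ until, for $t\ge t_1$, the solution $X_E$ has $H>0$, $D<0$, $\dot D>0$, and $|q-1/2|$, $|\Omega_m-1|$, $|u|$ smaller than $\eta$. Apply the construction (\ref{pm}) to $X_E$, with $t_2$ more than $\mathcal N$ e-folds after $t_1$. For small $\epsilon$, the solution $X^+$ satisfies the same inequalities on $[t_1,t_2]$.

On $[t_2,t_3]$ the components of $\delta=X^+-X_E$ are at least $2c|\delta|$. Thus $H$ stays positive. The changes in $D$ and $\dot D$ are $\delta R+O(r|\delta|)$ and $\delta\dot R+O(r|\delta|)$, and both exceed $c|\delta|$ when $r$ is small. So $\dot D>0$ on the whole of $[t_1,t_3]$. For small $r$ we also have $|u|<\eta$ there.

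At $t_3$ we have $R\ge cr$ and $H^2=O(r^2)$, so that $\dot H>0$ and $D>0$. Hence $D$ has exactly one zero in $[t_1,t_3]$. After $t_3$, condition (\ref{trap}) keeps $u>0$, and (\ref{R}) keeps $\dot R>0$. Since $d(a^4\dot H)/dt=a^4\dot R/6$, the inequality $\dot H>0$ persists.

All the conditions imposed on $[t_1,t_3]$ are strict inequalities, so they also hold for nearby initial data. We have proved the following.

\begin{theorem}\label{T2}
For every $\beta<0$, $\eta>0$ and $\mathcal N>0$ there is a nonempty open set of initial data whose flat dust solutions, with no cosmological constant, behave as follows. During the first $\mathcal N$ e-folds, $|q-1/2|<\eta$ and $|\Omega_m-1|<\eta$. The deceleration parameter then changes sign exactly once, and $|\Phi-1|<\eta$ up to that moment. The expansion accelerates from then on and ends in the Big Rip of Theorem \ref{T1}.
\end{theorem}

The transition is driven by the tachyonic mode, which in ordinary units grows at the rate $(3|\beta|)^{-1/4}$. This rate diverges as $\beta\to0$, which is why the series (\ref{series}) misses it.

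\section{Observational Parameters\label{Obs}}

For a given $\beta$, the state of an expanding universe is fixed by $H$, $\Omega_m$, $q$, the jerk $j=\dddot a/(aH^3)$ and the snap $s=\ddddot a/(aH^4)$. Define
\[
\nu=j-q-2~,\qquad\sigma=s+3j+q^2+5q~.
\]
Differentiating $R=6H^2(1-q)$ gives $\dot R=6H^3\nu$ and $u=6H^4\sigma$. With (\ref{C}) we then find
\[
\frac{\dot u}{H}=1-\Omega_m-3H^4(2q\sigma+\nu^2)~,\qquad R-\frac{\dot R^2}{2u}=3H^2\left(2-2q-\frac{\nu^2}{\sigma}\right)~.
\]
Therefore (\ref{trap}) holds if, at the present time,
\begin{equation}
\Omega_{m0}\le1~,\qquad\sigma_0>0~,\qquad\nu_0^2\le-2q_0\sigma_0~.\label{crit}
\end{equation}
These inequalities contain neither $H_0$ nor $\beta$. \emph{They imply a Big Rip for every $\beta<0$.}

The flat $\Lambda CDM$ model has $q=3\Omega_m/2-1$, $j=1$ and $s=-2-3q$, so that $\sigma=\nu^2=(1+q)^2$. For these values (\ref{crit}) reduces to $0<\Omega_{m0}\le1/3$. A universe governed by (\ref{action}) whose present parameters are those of such a model must end in the Big Rip, whatever the size of the coupling.

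The best fit of Ref. \cite{Fit} for $\beta H_0^4=-10^{-3}$ is $q_0=-0.55$, $j_0=1.4$, $s_0=18.5$ and $\Omega_{m0}=0.301$. It has $\nu_0=-0.05$ and $\sigma_0\approx20$, so it satisfies (\ref{crit}). This proves the Big Rip found numerically for that fit.

\section{Conclusions\label{Concl}}

We have classified the flat dust cosmologies of the action (\ref{action}) for $\beta<0$. Almost all of them end after a finite time in a Big Rip or a Big Crunch, and the others approach the Einstein-de Sitter law. There are no cyclic solutions, and every bounce is preceded or followed by a singularity. The exponent (\ref{hstar}) was known from Refs. \cite{STT,CRL}. Theorem \ref{T1} shows that it governs every solution that expands at late times, apart from a set of measure zero.

The theory can pass from a matter era to accelerated expansion without a cosmological constant, as proposed in Ref. \cite{CMMP}. Theorem \ref{T2} establishes this for exact solutions, through a mechanism that perturbation theory in $\beta$ does not see.

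These results do not make the model a viable replacement for $\Lambda CDM$, and they reveal two difficulties. First, the matter era of Theorem \ref{T2} takes place at $t\gg|\beta|^{1/4}$ and is exponentially unstable, so a long one requires finely tuned data. For the solutions $X^+$ we have $|\delta|=O(t^{-2})$ at the zero of $D$. By (\ref{C}), $\Omega_m$ is then still close to $1$ when the acceleration starts, whereas $\Lambda CDM$ gives $2/3$.

Second, every solution that accelerates at all late times has $\Phi\to-\infty$. Lasting acceleration is thus incompatible with a positive effective Newton constant. The Friedmann solutions cross $\Phi=0$ smoothly, but in scalar-tensor theories such a crossing is known to become singular when anisotropy is present \cite{Star}.

We have not treated $\beta>0$, spatial curvature, radiation or an additional $R^2$ term. It would be interesting to know whether the classification survives in these cases.

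\begin{thebibliography}{99}
\bibitem{SN} A. G. Riess \emph{et al.}, Astron. J. \textbf{116}, 1009 (1998); S. Perlmutter \emph{et al.}, Astrophys. J. \textbf{517}, 565 (1999).
\bibitem{DE} E. J. Copeland, M. Sami and S. Tsujikawa, Int. J. Mod. Phys. D \textbf{15}, 1753 (2006).
\bibitem{fR} T. P. Sotiriou and V. Faraoni, Rev. Mod. Phys. \textbf{82}, 451 (2010).
\bibitem{EPJC} R. R. Cuzinatto, C. A. M. de Melo, L. G. Medeiros and P. J. Pompeia, Eur. Phys. J. C \textbf{53}, 99 (2008).
\bibitem{CMMP} R. R. Cuzinatto, C. A. M. de Melo, L. G. Medeiros and P. J. Pompeia, \emph{Cosmic acceleration from second order gauge gravity}, arXiv:0712.3062.
\bibitem{GSS} S. Gottl\"ober, H.-J. Schmidt and A. A. Starobinsky, Class. Quantum Grav. \textbf{7}, 893 (1990).
\bibitem{Fit} R. R. Cuzinatto, C. A. M. de Melo, L. G. Medeiros and P. J. Pompeia, \emph{Observational constraints to a phenomenological $f(R,\nabla R)$-model}, arXiv:1311.7312.
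\bibitem{STT} M. Skugoreva, A. Toporensky and P. Tretyakov, \emph{Cosmological dynamics in six-order gravity}, arXiv:1007.3365.
\bibitem{CRL} S. Carloni, J. L. Rosa and J. P. S. Lemos, \emph{Cosmology of $f(R,\square R)$ gravity}, arXiv:1808.07316.
\bibitem{AAMP} C. Aguilar, M. Asorey, D. Mu\~noz and M. Pardina, \emph{Cosmology in sixth-order higher-derivative theories of gravity}, arXiv:2609.25387.
\bibitem{WE} J. Wainwright and G. F. R. Ellis (eds.), \emph{Dynamical Systems in Cosmology} (Cambridge University Press, 1997).
\bibitem{HS} J. Hofbauer and K. Sigmund, \emph{Evolutionary Games and Population Dynamics} (Cambridge University Press, 1998).
\bibitem{LaSalle} J. P. LaSalle, \emph{The Stability of Dynamical Systems} (SIAM, 1976).
\bibitem{Hartman} P. Hartman, \emph{Ordinary Differential Equations} (Wiley, 1964).
\bibitem{MZ} F. Merle and H. Zaag, Commun. Pure Appl. Math. \textbf{51}, 139 (1998).
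\bibitem{Kuz} A. N. Kuznetsov, Funct. Anal. Appl. \textbf{23}, 308 (1989).
\bibitem{Star} A. A. Starobinsky, Sov. Astron. Lett. \textbf{7}, 36 (1981).
\end{thebibliography}
\end{document}
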